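\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autfL}{Autf_L}
\DeclareMathOperator{\galL}{Gal_L}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SOP}{SOP}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\lelex}{\leq_{\mathrm{lex}}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
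\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Closures of invariant equivalence relations and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finest type-definable equivalence relation containing an invariant equivalence relation $E$ is obtained by taking topological and transitive closures in turn. Gismatullin and Newelski asked how long this takes. We prove that on a complete type in a simple theory the result is always $\overline{E}\circ\overline{E}\circ\overline{E}$, and that three factors may be needed. In every theory with the strict order property the process has no countable bound. This characterizes the stable theories among those with NIP.

It follows that in a simple theory the closure of any invariant subgroup generates a type-definable group in three steps. We also prove a conjecture of Gismatullin and Newelski: there is a stable group in which the elements $a^{-1}b$ with $\tp(a)=\tp(b)$ generate a subgroup that is not type-definable.
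\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a complete theory with monster model $\C$. Tuples may be infinite, but are always small. The words ``invariant'' and ``$\bigwedge$-definable'' refer to the empty set of parameters, unless we say otherwise. Fix a complete type $p(x)$ over $\emptyset$. An invariant binary relation $R$ on $p(\C)$ is the same thing as a subset of the space $S_{pp}$ of completions of $p(x)\cup p(y)$, and the $\bigwedge$-definable relations are the closed subsets. We write $\overline{R}$ for the topological closure of $R$, $R^n$ for its $n$-fold composition, and $\langle R\rangle$ for its transitive closure.

If $E$ is an invariant equivalence relation, then $\overline{E}$ is reflexive and symmetric. It need not be transitive, and $\langle\overline{E}\rangle$ need not be closed. So we have to iterate.

\begin{definition}\cite[Problem 2.2]{gn} \label{def:alpha}
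Put $E_0=E$, $E_{\beta+1}=\overline{\langle E_\beta\rangle}$, and $E_\lambda=\bigcup_{\beta<\lambda}E_\beta$ for limit $\lambda$. Let $E_\infty$ be the union of all the $E_\beta$, and let $\alpha_E$ be the least $\alpha$ with $E_\alpha=E_\infty$.
\end{definition}

$E_\infty$ is the finest $\bigwedge$-definable equivalence relation containing $E$. In the language of \cite{ultra}, $a/E_\infty$ is the largest hyperimaginary definable over the ultraimaginary $a/E$. If $\kappa=|T|+|x|$, then $\alpha_E<\kappa^+$. Indeed, $E_{\kappa^+}$ has a dense subset of size at most $\kappa$. This subset lies in some $E_\beta$ with $\beta<\kappa^+$, and then $E_{\beta+2}=E_{\beta+1}$.

The best known case is the relation $E_L$ of equality of Lascar strong types, for which $E_\infty$ is the relation $E_{KP}$ of equality of Kim-Pillay strong types. Let $\Theta(a,b)$ say that $a,b$ begin an infinite indiscernible sequence. The next theorem is due to Lascar.

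\begin{theorem}\cite[Corollary 2.6]{clpz} \label{th:lascar}
$E_{KP}=\Theta\circ\overline{E_L}$.
\end{theorem}

Gismatullin and Newelski \cite[Theorem 2.3]{gn} extended this to the orbit relation of any normal subgroup of $\aut(\C)$ containing $\autfL(\C)$. Thus $\alpha_E\leq 2$ for such relations, and they asked what $\alpha_E$ is in general. These relations are all bounded, and the proof depends on the compact group $\galL(T)$. For unbounded relations there is no compact group to work with. The closest results known to us assume stability: Newelski \cite{new} described the least $\bigwedge$-definable subgroup of a stable group containing a given set of types, and Gannon, Hoffmann and Krupi\'nski \cite[Section 7]{ghk} found a counterpart for groups of automorphisms.

We show that for arbitrary $E$ the answer depends on the place of $T$ in Shelah's classification.

\begin{theorem} \label{th:main}
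\begin{enumerate}
\item If $T$ is simple and $E$ is an invariant equivalence relation on a complete type, then
\[E_\infty=\overline{E}\circ\overline{E}\circ\overline{E},\]
so $\alpha_E\leq 2$. If $T$ is stable, then $E_\infty=\overline{E}\circ\overline{E}$.
\item If $T$ has the strict order property, then for every $\gamma<\omega_1$ there is an invariant equivalence relation $E$ on a complete type in countably many variables with $\alpha_E>\gamma$.
\item If $T$ has $\SOP_n$ for every $n\geq 3$, then there is an invariant equivalence relation $E$ on a complete type in countably many variables such that no $\overline{E}^{\,k}$, $k\geq 1$, is transitive.
\end{enumerate}
\end{theorem}

An unstable theory with NIP has the strict order property \cite[Theorem II.4.7]{sh}, so we get a dichotomy.

\begin{corollary} \label{cor:nip}
Assume that $T$ is countable and has NIP. Let $E$ range over the invariant equivalence relations on complete types in countably many variables. Then $\sup_E\alpha_E\leq 2$ if $T$ is stable, and $\sup_E\alpha_E=\omega_1$ otherwise.
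\end{corollary}

We prove Theorem \ref{th:main}(1) in Section 2. The last step of the proof, an argument with types of maximal local ranks, is the usual one for stabilizers and generically transitive relations in simple theories (see \cite{pil} and \cite[Section 3.3]{wag}). The difficulty is that $\overline{E}$ need not be generically transitive, so we first have to find a relation between $\overline{E}$ and $\overline{E}^{\,2}$ which is.

In Section 3 we prove parts (2) and (3). Part (2) may be compared with Adler's theorem that the strict order property prevents elimination of hyperimaginaries \cite{adler}. We also show that every successor ordinal occurs as $\alpha_E$ on a $1$-type in an $o$-minimal theory. Our results leave a gap, which we state as Problem \ref{prob}.

Section 4 deals with groups. In a simple theory $\cl(H)^3$ is a group for every invariant subgroup $H$ of a definable group. In a supersimple theory, an arbitrary subgroup contained in a definable set $X$ lies in a definable subgroup contained in $X^3$.

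Section 5 shows that the exponent $3$ is optimal and that completeness of the type is needed. There we also prove the conjecture made in \cite[Section 5]{gn}: there is a stable group $G$ whose subgroup $G_{\equiv}=\langle a^{-1}b : \tp(a)=\tp(b)\rangle$ is not $\bigwedge$-definable. Two other questions discussed in \cite{gn} have been settled elsewhere. Conversano and Pillay \cite{cp} found a group in which $G_L=\langle a^{-1}b : E_L(a,b)\rangle$ is not $\bigwedge$-definable, and Chernikov \cite{che} found a simple theory in which Lascar and Shelah strong types differ.

\section{Equivalence relations in simple theories}

In this section $T$ is simple, $p$ is a complete type over $\emptyset$, $E$ is an invariant equivalence relation on $p(\C)$, and $R=\overline{E}$. We write $[b]$ for the $E$-class of $b$, and $\equiv^L_A$ for equality of Lascar strong types over $A$. We use the following standard results (see \cite{kp} and \cite[Chapter 2]{wag}).

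\begin{fact} \label{fact}
\begin{enumerate}
\item[(i)] Independence is invariant, symmetric and transitive, and satisfies extension. For $A\subseteq B$, the types over $B$ which do not fork over $A$ form a closed set.
\item[(ii)] The relation $\equiv^L_A$ is bounded and $\bigwedge$-definable over $A$. Tuples with the same type over a model containing $A$ are $\equiv^L_A$-equivalent.
\item[(iii)] If $B\ind_A C$, $u_1\ind_A B$, $u_2\ind_A C$ and $u_1\equiv^L_A u_2$, then there is $u$ with $u\equiv^L_{AB}u_1$, $u\equiv_{AC}u_2$ and $u\ind_A BC$.
\item[(iv)] The local ranks $D(\pi,\varphi,k)$ of partial types are finite and monotone, and the sets $\{q\in S(A) : D(q,\varphi,k)\geq n\}$ are closed. For $A\subseteq B$ we have $a\ind_A B$ if and only if $D(\tp(a/B),\varphi,k)=D(\tp(a/A),\varphi,k)$ for all $\varphi$ and $k$.
\end{enumerate}
\end{fact}

Part (iii) is the independence theorem. It is often stated with the weaker conclusion $u\equiv_{AB}u_1$. To get our form, replace $B$ by a model $M\supseteq AB$ with $M\ind_{AB}Cu_1$.

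Since $p$ is complete, for every $b\models p$ the map $\tp(a/b)\mapsto\tp(a,b)$ is a homeomorphism from the space of extensions of $p$ over $b$ onto $S_{pp}$. Hence $R(a,b)$ holds if and only if every formula in $\tp(a/b)$ is realized in $[b]$. The first lemma says how much of the transitivity of $E$ passes to $R$.

\begin{lemma} \label{lem:amalg}
If $R(a,b)$ and $R(c,b)$, then there is $a'\equiv^L_b a$ such that $a'\ind_b c$ and $R(a',c)$.
\end{lemma}
\begin{proof}
First assume that $E(a,b)$. Let $A$ be a small set of realizations of $\tp(a/b)$ which meets every $\equiv^L_b$-class of such realizations. By invariance $A\subseteq[b]$. By Fact \ref{fact}(i), the conditions
\[ y\equiv_b c,\qquad y\ind_b A,\qquad R(d,y)\ \text{ for all } d\in A \]
form a partial type over $Ab$. We check that it is consistent. Any formula from $\tp(c/b)$ is realized by some $c_0\in[b]$. Replacing $c_0$ by a conjugate over $b$, we may assume that $c_0\ind_b A$. Then still $c_0\in[b]$, so $E(d,c_0)$ for all $d\in A$. By compactness some $c'$ satisfies all the conditions.

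Take $f\in\aut(\C/b)$ with $f(c')=c$. Then $c\ind_b f[A]$, and $R(d,c)$ for all $d\in f[A]$. Since $f$ permutes the $\equiv^L_b$-classes inside $\tp(a/b)$, the set $f[A]$ contains some $a'\equiv^L_b a$. This $a'$ is as required.

Now we treat the general case. Let $M$ be a small model containing $b$. By compactness there is $a^*\equiv_b a$ such that every formula in $\tp(a^*/M)$ is realized in $[b]$. An automorphism over $b$ which sends $a^*$ to $a$ preserves $[b]$. So, replacing $M$ by its image, we may assume that $a^*=a$. By Fact \ref{fact}(i) and (ii), the conditions
\[ x\equiv_M a,\qquad y\equiv^L_b x,\qquad y\ind_b c,\qquad R(y,c) \]
form a partial type over $Mc$. Any formula from $\tp(a/M)$ is realized by some $x\in[b]$, and for this $x$ the first case gives $y$ satisfying the last three conditions. Hence the partial type has a realization $(a'',a')$. As $a'\equiv^L_b a''\equiv_M a$, we have $a'\equiv^L_b a$.
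\end{proof}

Enumerate all pairs $(\varphi,k)$, where $\varphi=\varphi(x,z)$ is a formula and $2\leq k<\omega$, as $(\varphi_i,k_i)_{i<\kappa}$. Put
\[\DD(a/A)=\big(D(\tp(a/A),\varphi_i,k_i)\big)_{i<\kappa}.\]
We compare such sequences coordinatewise ($\leq$) and lexicographically ($\lelex$).

The set $\{\DD(a/b) : R(a,b)\}$ has a lexicographically largest element $\dd$. To see this, fix $b\models p$ and let $Y_0=\{\tp(a/b) : R(a,b)\}$. Let $Y_{i+1}$ consist of the types in $Y_i$ at which $D(\cdot,\varphi_i,k_i)$ attains its maximum on $Y_i$, and take intersections at limit steps. By Fact \ref{fact}(iv) and compactness all these sets are closed and non-empty. Any type in $Y_\kappa$ has the largest sequence of ranks. Since $p$ is complete, $\dd$ does not depend on $b$.

We say that $a$ is \emph{generic over} $b$ if $R(a,b)$ and $\DD(a/b)=\dd$. We will use maximality through the following observation:
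\[ \text{if } b\subseteq B \text{ and } \DD(u/b)\lelex\dd=\DD(u/B), \text{ then } \DD(u/b)=\dd \text{ and } u\ind_b B. \tag{$*$}\]
Indeed, $\dd=\DD(u/B)\leq\DD(u/b)\lelex\dd$, so the three sequences are equal and Fact \ref{fact}(iv) applies.

\begin{definition} \label{def:S}
For $a,b\models p$, let $S(a,b)$ mean that for every $u$ generic over $a$ there is $u'\equiv^L_a u$ with $u'\ind_a b$ and $R(u',b)$.
\end{definition}

For $u'$ as in the definition we have $\DD(u'/ab)=\DD(u'/a)=\dd$ and $\DD(u'/b)\lelex\dd$. So by $(*)$,
\[ u' \text{ is generic over } b \text{ and } u'\ind_b a. \tag{$**$}\]

\begin{lemma} \label{lem:S}
\begin{enumerate}
\item[(i)] $R\subseteq S\subseteq R^2$.
\item[(ii)] If $S(a,b)$, then $\DD(a/b)\lelex\dd$.
\item[(iii)] If $S(a,b)$, $S(b,c)$ and $a\ind_b c$, then $S(a,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume $R(a,b)$ and let $u$ be generic over $a$. Then $R(u,a)$ and $R(b,a)$, so Lemma \ref{lem:amalg}, applied over $a$, gives the required $u'$. Thus $R\subseteq S$. If $S(a,b)$, choose any $u$ generic over $a$ and take $u'$ as in Definition \ref{def:S}. Then $R(a,u')$ and $R(u',b)$.

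(ii) Take $u'$ as in the proof of (i). By $(**)$ and symmetry $a\ind_b u'$. Therefore
\[\DD(a/b)=\DD(a/bu')\leq\DD(a/u')\lelex\dd,\]
where the last inequality holds because $R(a,u')$.

(iii) Let $u$ be generic over $a$. From $S(a,b)$ we get $u_1\equiv^L_a u$ with $u_1\ind_a b$ and $R(u_1,b)$. By $(**)$, $u_1$ is generic over $b$ and $u_1\ind_b a$. From $S(b,c)$ we now get $u_2\equiv^L_b u_1$ with $u_2\ind_b c$ and $R(u_2,c)$. The independence theorem over $b$ gives $u_3$ such that
\[u_3\equiv^L_{ab}u_1,\qquad u_3\equiv_{bc}u_2,\qquad u_3\ind_b ac.\]
Then $u_3\equiv^L_a u$ and $R(u_3,c)$. Moreover $u_3\ind_a b$ and $u_3\ind_{ab}c$, so $u_3\ind_a c$ by transitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Assume that $R(a_k,a_{k+1})$ for all $k<n$, and put $B=a_0\ldots a_n$. By extension there is $u$ generic over $a_0$ with $u\ind_{a_0}B$, so $\DD(u/B)=\dd$. We show by induction that $S(u,a_k)$ for all $k\leq n$.

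For $k=0$ this holds because $R\subseteq S$. Assume $S(u,a_k)$, where $k<n$. By Lemma \ref{lem:S}(ii), $\DD(u/a_k)\lelex\dd$, so $(*)$ gives $u\ind_{a_k}B$. In particular $u\ind_{a_k}a_{k+1}$. Since $S(a_k,a_{k+1})$, Lemma \ref{lem:S}(iii) gives $S(u,a_{k+1})$.

Hence $R(a_0,u)$ and $R^2(u,a_n)$. We have proved that $\langle R\rangle=R^3$. A composition of $\bigwedge$-definable relations is $\bigwedge$-definable, so $E_2=R^3=E_\infty$.

Finally assume that $T$ is stable. Then Lascar strong types are stationary. So if $a\ind_b c$ in Lemma \ref{lem:amalg}, then $a'\equiv_{bc}a$, and therefore $R(a,c)$. Thus $R$ itself has the properties (ii) and (iii) of Lemma \ref{lem:S}. The same induction gives $R(u,a_n)$, so $\langle R\rangle=R^2$.
\end{proof}

\section{An example built from an order}

Fix an ordinal $\gamma$. Let $\Lambda$ be the free abelian group with basis consisting of $c_{-1}$ and the $c_\beta$, $0\leq\beta\leq\gamma$. We order $\Lambda$ by declaring an element positive when its non-zero coefficient with the largest index is positive. For $0\leq\beta\leq\gamma$ let $\Lambda_\beta$ be the subgroup generated by the $c_i$ with $i<\beta$. It is convex and non-trivial. Let $V=\Lambda\otimes\Q$, ordered in the same way.

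We assume that there are an indiscernible sequence $(a_v)_{v\in V}$ of finite or countable tuples and a $\bigwedge$-definable relation $\rho$ such that
\begin{itemize}
\item $\rho(a_v,a_w)$ holds for $v<w$,
\item the transitive closure $\prec$ of $\rho$ is irreflexive.
\end{itemize}

If $T$ has the strict order property, we may take for $\rho$ a $\emptyset$-definable strict partial order with an infinite chain. Then $\prec$ equals $\rho$.

Recall from \cite{sh500} that $T$ has $\SOP_n$ if some formula $\varphi_n(x^n,y^n)$ holds of all increasing pairs from an infinite sequence, while the directed graph defined by $\varphi_n$ has no closed walk of length $n$. If this is so for every $n\geq 3$, we take disjoint tuples of variables and put $\rho=\bigwedge_n\varphi_n(x^n,y^n)$. We concatenate the witnessing sequences term by term and extract $(a_v)_{v\in V}$ by the Ramsey theorem and compactness. A closed $\rho$-walk of length $m$, traversed three times, would give a closed $\varphi_{3m}$-walk of length $3m$. So $\prec$ is irreflexive.

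For $v\in V$ put $a^v=(a_{v+\lambda})_{\lambda\in\Lambda}$. All these tuples have the same type $p$, and $\tp(a^v,a^w)$ depends only on $w-v$. If $\gamma$ is countable, then $p$ has countably many variables. For $x=(x_\lambda)_{\lambda\in\Lambda}\models p$ and $\mu\in\Lambda$, the shifted tuple $x^\mu=(x_{\lambda+\mu})_{\lambda\in\Lambda}$ also realizes $p$. We define an invariant equivalence relation on $p(\C)$ by
\[E(x,y)\ \Longleftrightarrow\ y=x^\mu \text{ for some } \mu\in\Lambda_0.\]
To estimate its closures we use, for $0<\mu\in\Lambda$, the relations
\[B_\mu(x,y)\ \Longleftrightarrow\ (\forall\lambda\in\Lambda)\,(x_\lambda\prec y_{\lambda+\mu}\ \wedge\ y_\lambda\prec x_{\lambda+\mu}).\]

\begin{lemma} \label{lem:upper}
\begin{enumerate}
\item[(i)] $B_\mu\circ B_\nu\subseteq B_{\mu+\nu}$, and $B_\mu\subseteq B_\nu$ for $\mu\leq\nu$.
\item[(ii)] For $x\models p$ and $\nu\in\Lambda$, $B_\mu(x,x^\nu)$ holds if and only if $|\nu|<\mu$.
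\item[(iii)] $\overline{E}\subseteq B_{c_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) hold because $\prec$ is a strict partial order and every realization of $p$ is $\prec$-increasing. For (iii), replace $\prec$ by $\rho$ in the definition of $B_{c_0}$. The resulting relation is $\bigwedge$-definable and contained in $B_{c_0}$. It contains $E$, because $|\mu|<c_0$ for all $\mu\in\Lambda_0$.
\end{proof}

\begin{lemma} \label{lem:lower}
Let $0\leq\beta\leq\gamma$ and let $Q$ be a $\bigwedge$-definable relation on $p(\C)$. If $Q(a^0,a^\mu)$ for all $\mu\in\Lambda_\beta$, then $Q^2(a^0,a^{c_\beta})$.
\end{lemma}
\begin{proof}
Put $v=c_\beta/2$. Then $v\notin\Lambda$, and an element of $\Lambda$ is greater than $v$ exactly when it is greater than every element of $\Lambda_\beta$. Take a formula $\varphi(x,y)$. By indiscernibility, the truth value of $\varphi(a^0,a^w)$ depends only on the position of $w$ with respect to finitely many elements of $\Lambda$. All sufficiently large $\mu\in\Lambda_\beta$ have the same position as $v$ with respect to these elements. Thus $\tp(a^0,a^v)$ lies in the closure of $\{\tp(a^0,a^\mu) : \mu\in\Lambda_\beta\}$, so $Q(a^0,a^v)$. Since $c_\beta-v=v$, also $Q(a^v,a^{c_\beta})$.
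\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Here $\prec$ is definable, so every $B_\mu$ is closed. For $\beta\leq\gamma$ put
\[F_\beta=\bigcup\{B_\mu : 0<\mu\in\Lambda_\beta\}.\]
By Lemma \ref{lem:upper} these form an increasing sequence of equivalence relations, and $E\subseteq F_0$. For $\beta<\gamma$ we have $F_\beta\subseteq B_{c_\beta}$, hence $\overline{F_\beta}\subseteq B_{c_\beta}\subseteq F_{\beta+1}$. By induction $E_\beta\subseteq F_\beta$ for all $\beta\leq\gamma$. In particular, by Lemma \ref{lem:upper}(ii), the pair $(a^0,a^{c_\gamma})$ does not belong to $E_\gamma$.

On the other hand, $W=\{\mu\in\Lambda : E_\infty(a^0,a^\mu)\}$ is a subgroup of $\Lambda$ containing $\Lambda_0$. By Lemma \ref{lem:lower} for $Q=E_\infty$, if $\Lambda_\beta\subseteq W$, then $c_\beta\in W$. By induction $c_\gamma\in W$. So $E_\gamma\neq E_\infty$, that is, $\alpha_E>\gamma$.
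\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
Take $\gamma=0$. Lemma \ref{lem:lower} for $Q=\overline{E}$ gives $\overline{E}^{\,2}(a^0,a^{c_0})$, and hence $\overline{E}^{\,2k}(a^0,a^{kc_0})$ for every $k\geq1$. By Lemma \ref{lem:upper}, $\overline{E}^{\,k}\subseteq B_{kc_0}$ and the pair $(a^0,a^{kc_0})$ is not in $B_{kc_0}$. So $\overline{E}^{\,k}$ is not transitive.
\end{proof}

Theorem \ref{th:main}(2) applies, for instance, to dense linear orders, where $\galL(T)$ is trivial. If the shifts are put into the language, the construction works on single elements and $\alpha_E$ can be computed exactly.

\begin{proposition} \label{prop:omin}
For every ordinal $\gamma$ there is an $o$-minimal theory of size $|\gamma|+\aleph_0$, with only one $1$-type over $\emptyset$, and an invariant equivalence relation $E$ on this type with $\alpha_E=\gamma+1$.
\end{proposition}
\begin{proof}
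Consider $(V,<)$ with a function symbol for each translation $x\mapsto x+\lambda$, $\lambda\in\Lambda_\gamma$. Every atomic formula is equivalent to one of the form $y<x+\lambda$ or $y=x+\lambda$, so quantifiers are eliminated just as for dense orders. Hence the theory is $o$-minimal and has one $1$-type. The type of a pair $(x,y)$ is determined by the position of $y$ with respect to the set $x+\Lambda_\gamma$.

For $\beta\leq\gamma$ let $F_\beta(x,y)$ say that $x-\mu<y<x+\mu$ for some $\mu\in\Lambda_\beta$, and put $E=F_0$. The closure of $F_\beta$ is obtained by adding two types. In one $y$ realizes the cut of $x+\Lambda_\gamma$ just above $x+\Lambda_\beta$, and in the other the cut just below it.

Let $\beta<\gamma$. Then $\overline{F_\beta}\subseteq F_{\beta+1}$. If $y$ realizes the cut just above $x+\Lambda_\beta$, then it also realizes the cut just below $x+c_\beta+\Lambda_\beta$. So $\langle\overline{F_\beta}\rangle$ relates $x$ to $x+c_\beta$. Its classes are convex, since the sets $\{y : \overline{F_\beta}(x,y)\}$ are. Therefore $\langle\overline{F_\beta}\rangle=F_{\beta+1}$.

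By induction $\langle E_\beta\rangle=F_\beta$ for all $\beta\leq\gamma$. The relation $F_\gamma$ is not total, while $E_{\gamma+1}=\overline{F_\gamma}$ is. Thus $\alpha_E=\gamma+1$.
\end{proof}

We do not know whether the converse of Theorem \ref{th:main}(3) holds.

\begin{problem} \label{prob}
Assume that $T$ does not have $\SOP_n$, for some $n\geq 3$. Is there $k$ such that $\overline{E}^{\,k}$ is transitive for every invariant equivalence relation $E$ on a complete type?
\end{problem}

\section{$\bigwedge$-definability and subgroups}

Let $G$ be a $\emptyset$-definable group and $G^*=G(\C)$. An invariant subgroup $H$ of $G^*$ corresponds to a subset of $S_G(\emptyset)$. By $\cl(H)$ we denote the set of realizations of the types in its closure. Gismatullin \cite[Theorem 2.5]{gis} proved that $\cl(H)^2$ is a group when $H$ is normal and has bounded index. In simple theories both assumptions can be dropped, at the cost of one more factor. The stable case of the next theorem goes back to \cite{new}.

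\begin{theorem} \label{th:group}
Assume that $T$ is simple and $H$ is an invariant subgroup of $G^*$. Then $\cl(H)^3$ is the least $\bigwedge$-definable subgroup of $G^*$ containing $H$. If $T$ is stable, this subgroup equals $\cl(H)^2$.
\end{theorem}
\begin{proof}
We use the construction of \cite[Section 3]{gn}. Add to $\C$ a new sort $Y$ with a regular action of $G^*$ and no other structure. The new structure is interpretable in $\C$, so it is simple, supersimple or stable whenever $T$ is.

Fix $y_0\in Y$. For $g\in G^*$, the map which fixes $\C$ pointwise and sends $h\cdot y_0$ to $hg^{-1}\cdot y_0$ is an automorphism. Hence $Y$ is the set of realizations of a complete type. Also every $f\in\aut(\C)$ extends to an automorphism sending $h\cdot y_0$ to $f(h)\cdot y_0$. It follows that the continuous map
\[\tp(y,g\cdot y)\longmapsto\tp(g)\]
is a bijection, and so a homeomorphism, from the space of types of pairs from $Y$ onto $S_G(\emptyset)$. Under this map composition of invariant relations on $Y$ corresponds to multiplication of invariant subsets of $G^*$, and equivalence relations correspond to subgroups. Now apply Theorem \ref{th:main}(1) to the relation $y'\in H\cdot y$.
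\end{proof}

Every subgroup of $G(M)$ becomes invariant once the elements of $M$ are named. This gives a statement about arbitrary subgroups, with no definability assumption on them.

\begin{corollary} \label{cor:envelope}
Assume that $M$ has a supersimple theory, $G$ is a group definable in $M$, and $X\subseteq G$ is definable in $M$. For every subgroup $H$ of $G(M)$ contained in $X$ there is a subgroup $K$, definable in $M$, with $H\subseteq K\subseteq X\cdot X\cdot X$.
\end{corollary}
\begin{proof}
Name the elements of $M$. Then $\cl(H)\subseteq X$, so by Theorem \ref{th:group} the set $\cl(H)^3$ is a $\bigwedge$-definable group between $H$ and $X^3$. Supersimple theories eliminate hyperimaginaries \cite{bpw}: on a complete type, every $\bigwedge$-definable equivalence relation is an intersection of $\emptyset$-definable ones. Applying this on the sort $Y$ from the previous proof, we see that $\cl(H)^3$ is an intersection of $\emptyset$-definable subgroups. By compactness the intersection $K$ of finitely many of them is contained in $X^3$.
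\end{proof}

\section{More examples}

First we show that two factors are not enough in Theorem \ref{th:group}, and hence in Theorem \ref{th:main}(1). The group is the one from \cite[Example 4.4]{gn}, communicated to those authors by Hrushovski. We write it in different coordinates and add constants.

\begin{example} \label{ex:three}
Let $W$ be a vector space over $\F_2$ with a symplectic form $\langle\cdot,\cdot\rangle$ and a symplectic basis $(e_i,f_i)_{i<\omega}$. The theory of $(W,+,\langle\cdot,\cdot\rangle)$ is supersimple. By Witt's theorem, isometries between finite-dimensional subspaces are elementary maps. We add constants for the $e_i$. Let $G$ be the $\emptyset$-definable abelian group $W\times\F_2$ with addition
\[(u,\varepsilon)+(v,\delta)=(u+v,\ \varepsilon+\delta+\langle u,v\rangle).\]
Let $U$ be the span of the $e_i$. Then $H=U\times\{0\}$ is an invariant subgroup of $G^*$.

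Every element of $\cl(H)$ has second coordinate $0$, and $(u,0)+(u,0)=(0,0)$. Hence $(0,1)\notin\cl(H)+\cl(H)$.

By compactness there are vectors $u,v$ in the monster model which are orthogonal to $U$ and satisfy $\langle u,v\rangle=1$. Let $w$ be any of $u$, $v$, $u+v$. Then $w$ is orthogonal to $U$ and $w\notin U$. So for $n>m$ the vectors $w$ and $e_n$ have the same type over $e_0,\ldots,e_m$ in the language without constants. Thus $\tp(w)$ is the limit of the types $\tp(e_n)$, and $(w,0)\in\cl(H)$. Finally
\[(u,0)+(v,0)+(u+v,0)=(0,1).\]
Therefore $\cl(H)+\cl(H)$ is not a group.
\end{example}

Without completeness of the type there is no countable bound on $\alpha_E$, even for bounded relations in $\omega$-stable theories.

\begin{example} \label{ex:incomplete}
Let $\gamma<\omega_1$ and let $Z$ be the compact space of ordinals $[0,\omega^{1+\gamma}]$. Consider the set $Z\times\omega$ with a unary predicate $C\times\omega$ for each clopen $C\subseteq Z$. Its theory is $\omega$-stable and $S_1(\emptyset)=Z$.

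For $\beta\leq\gamma$ let $F_\beta(a,b)$ say that $\tp(a)$ and $\tp(b)$ lie in the same interval of the form $[\omega^{1+\beta}\delta,\omega^{1+\beta}(\delta+1))$. Put $E=F_0$. For $\beta<\gamma$, the relation ``no ordinal $\omega^{1+\beta}\delta$ lies strictly between $\tp(a)$ and $\tp(b)$'' is closed and lies between $F_\beta$ and $F_{\beta+1}$. Hence $E_\beta\subseteq F_\beta$ for all $\beta\leq\gamma$, and $E_\gamma$ is not total. But an element of type $0$ is $E_\infty$-equivalent to the elements of every type $\xi\in Z$, by induction on $\xi$. So $\alpha_E>\gamma$.
\end{example}

We end with the conjecture from \cite[Section 5]{gn}. Let $G$ be a group with additional structure and $G^*$ a monster model of its theory. Put
\[X_\equiv=\{a^{-1}b : a,b\in G^*,\ \tp(a)=\tp(b)\},\]
and let $G_\equiv$ be the subgroup generated by $X_\equiv$. In \cite[Example 5.1]{gn} a product of finite groups of growing commutator width is used to make $G_\equiv$ not $\bigwedge$-definable, and it is conjectured that there is a stable example. Such an example cannot be $\omega$-stable, since then $G_\equiv$ contains the definable subgroup $G^0$ of finite index. We follow the plan of \cite[Example 5.1]{gn}, but take abelian factors and let the commutators come from outer automorphisms.

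\begin{theorem} \label{th:conj}
There is a superstable abelian group $G$ of $U$-rank $1$, in a countable language, such that $G_\equiv$ is not $\bigwedge$-definable over any small set.
\end{theorem}
\begin{proof}
For $n\geq 1$ let $V_n=\F_2^n\oplus M_n(\F_2)$, where $\F_2^n$ consists of column vectors. For $w\in\F_2^n$ define an automorphism $\sigma_w$ of $V_n$ by
\[\sigma_w(v,A)=(v,\ A+vw^{T}).\]
We have $\sigma_w\sigma_{w'}=\sigma_{w+w'}$. Let $G=\prod_{n\geq 1}V_n$, with projections $\pi_n\colon G\to V_n$. We expand $(G,+)$ by the subgroups $K_n=\ker\pi_n$ and by the relations
\[O_n=\big\{(g_u)_{u\in V_n} : (\exists w\in\F_2^n)(\forall u\in V_n)\ \pi_n(g_u)=\sigma_w(u)\big\}\]
of arity $|V_n|$.

First we compute the rank. Each $O_n$ is a finite union of products of cosets of $K_n$. So $G$ has the same definable sets, with parameters, as the abelian structure $(G,+,K_n)_{n\geq 1}$. In an abelian structure every definable subset is a Boolean combination of cosets of pp-definable subgroups (Baur-Monk elimination). Here a pp-formula in $x$ asserts that a homogeneous system of $\F_2$-linear equations in $x,\bar y$ has a solution $\bar y$ for which certain linear forms in $x,\bar y$ lie in certain $K_n$. If the equations force $x=0$, the formula defines $\{0\}$. Otherwise, for every $x$ the equations have a solution with all $y_i\in\{0,x\}$, so the formula holds on the intersection of finitely many $K_n$. Thus every pp-definable subgroup of $G$ is trivial or has finite index. It follows that $G$ is superstable of $U$-rank $1$.

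We identify $G^*/K_n^*$ with $V_n$, and so extend $\pi_n$ to $G^*$. The description of $O_n$ remains true in $G^*$. Let $f\in\aut(G^*)$. It induces an automorphism of $V_n$. Take a tuple $(g_u)_{u\in V_n}$ with $\pi_n(g_u)=u$. This tuple belongs to $O_n^*$, and hence so does its image under $f$. Therefore the induced automorphism is $\sigma_w$ for some $w$. Consequently, if $g\in X_\equiv$, then $\pi_n(g)=(0,vw^T)$ for some $v$ and $w$. As the rank of matrices is subadditive, we obtain:
\begin{quote}
$(\dagger)$ for every $g\in G_\equiv$ there is $k<\omega$ such that, for all $n$, $\pi_n(g)=(0,A_n)$ with $A_n$ of rank at most $k$.
\end{quote}

Conversely, the map acting as $\sigma_w$ on the $n$-th factor of $G$ and trivially on the others preserves $+$ and all the $K_m$ and $O_m$. So it is an automorphism of $G$. Hence $X_\equiv$ contains the element with $n$-th coordinate $(0,vw^T)$ and all other coordinates zero, for any $v,w\in\F_2^n$. The identity matrix $I_n$ is a sum of matrices of the form $vw^T$. Thus for every $m$ there is $g\in G_\equiv$ with $\pi_n(g)=(0,I_n)$ for all $n\leq m$.

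If $G_\equiv$ were $\bigwedge$-definable over a small set, then by saturation it would contain some $g$ with $\pi_n(g)=(0,I_n)$ for all $n$. This contradicts $(\dagger)$.
\end{proof}

\end{document}
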